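# The sharp Gevrey threshold for wave equations with an arbitrary nonnegative coefficient $a(t,x)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombini and Nishitani proved that the Cauchy problem for $D_t^2-D_x(b(t)a(x))D_x$, with $0\le b\in C^{n,\alpha}$ and $a\ge0$ Gevrey, is well posed in Gevrey classes of order $s<1+(n+\alpha)/2$. We remove the product structure. The result holds for every nonnegative $a(t,x)$ that is $C^{n,\alpha}$ in $t$ ($n+\alpha>1$) and Gevrey in $x$. It holds in every space dimension, globally in time, and also at the endpoint $s=1+(n+\alpha)/2$. This range is optimal. We also prove $C^\infty$ well-posedness, in every dimension, when $a$ is real analytic or vanishes to finite order in $t$. The main tool is a weak-type inequality for $\partial_ta/a$ along causal curves.

## 1. Introduction

### 1.1 Previous results

Consider $\partial_t^2u-\operatorname{div}(a\nabla u)=f$ on $[0,T]\times\mathbb R^d$. Assume that $a\ge0$ is $C^{n,\alpha}$ in $t$ and Gevrey in $x$, and put $k=n+\alpha$. The best results known to me on well-posedness in the Gevrey class $G^s$ are the following.

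* For $a=a(t)$, Colombini, Jannelli and Spagnolo [CJS] proved it for $s<1+k/2$. They also showed that it can fail for $s>1+k/2$.
* For general $a(t,x)$ and $k\le2$, Nishitani [N2] proved it for $s<1+k/2$. See also D'Ancona [D].
* For $d=1$ and general, sufficiently smooth $a(t,x)$, Nishitani [N3] reached $s<5/2$. (I quote this range from memory. It is not used below.)
* Larger $s$ required special structure. For $d=1$, Colombini and Nishitani treated finite sums of powers of nonnegative functions [CN1]. In [CN2] they treated products $b(t)a(x)$, with $a\in G^{s_0}$ and $s_0<s<1+k/2$.

Well-posedness in $C^\infty$ can fail for smooth $a(t)\ge0$ [CS]. For $d=1$ it holds locally if $a$ is real analytic [N1]. For $d=1$ it also holds locally if $a$ vanishes to finite order in $t$ and its discriminant vanishes to finite order in $x$ [CNOP].

### 1.2 Results

We study
$$
Pu:=\partial_t^2u-\operatorname{div}(aQ\nabla u)+B\cdot\nabla u+cu=f,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1. \tag{1.1}
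$$
All coefficients are real and depend on $(t,x)\in[0,T]\times\mathbb R^d$.

The class $G^s$ consists of the smooth functions with $|\partial^\beta\varphi|\le C^{|\beta|+1}|\beta|!^s$ on each compact set. A function is in $C([0,T];C^\infty)$ if all its $x$-derivatives are continuous in $(t,x)$. It is in $C([0,T];G^s)$ if, in addition, the Gevrey bounds hold uniformly in $t$. The classes $C^2([0,T];\cdot)$ require the same of $u$, $\partial_tu$ and $\partial_t^2u$.

We assume throughout:

* **(H1)** $a,Q,B,c\in C([0,T];C^\infty)$, and $\partial_ta$, $\partial_tQ$ are continuous.
* **(H2)** $a$ is scalar, with $0\le a\le v^2$ for a constant $v$. The matrix $Q$ is symmetric, with $0\le Q\le I$.
* **(H3)** On each compact set, $|\partial_tQ\,\xi\cdot\xi|\le C\,Q\xi\cdot\xi$ and $(B\cdot\xi)^2\le C\,a\,Q\xi\cdot\xi$ for all $\xi\in\mathbb R^d$.

The main examples are $\partial_t^2-\operatorname{div}(a\nabla)$ and $\partial_t^2-a\Delta$. For the second one, $B=\nabla a$, and (H3) follows from Glaeser's inequality, recalled in Section 2.

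Let $\mathcal F$ be $G^s$ with $s>1$, or $C^\infty$. We call (1.1) *well posed in $\mathcal F$* if the following hold for all $u_0,u_1\in\mathcal F$ and $f\in C([0,T];\mathcal F)$.

1. There is a solution $u\in C^2([0,T];\mathcal F)$.
2. It is unique in $C^2([0,T]\times\mathbb R^d)$.
3. If $u_0$, $u_1$ and all $f(t,\cdot)$ are supported in a closed set $K$, then $u(t,\cdot)$ is supported in $K_t=\{x:\operatorname{dist}(x,K)\le vt\}$.

**Theorem A.** *Let $k=n+\alpha$, with $n\ge1$ an integer and $0<\alpha\le1$. Suppose that $a,Q,B,c\in C([0,T];G^s)$, and that the map $x\mapsto a(\cdot,x)\in C^{n,\alpha}([0,T])$ is locally bounded. Then (1.1) is well posed in $G^s$ in each of the following cases:*

*(i) $1<s<1+k/2$;*

*(ii) $s=1+k/2$, and the map $x\mapsto a(\cdot,x)\in C^{n,\alpha}([0,T])$ is continuous.*

The continuity in (ii) is automatic under the usual hypothesis $a\in C^{n,\alpha}([0,T];G^s)$, and in particular for products $b(t)a(x)$. Taking $k$ large gives the following.

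**Corollary.** *Let $s>1$ be arbitrary. If $a\ge0$ is bounded, smooth, and belongs to $C([0,T];G^s)$, then the Cauchy problems for $\partial_t^2-\operatorname{div}(a\nabla)$ and $\partial_t^2-a\Delta$ are well posed in $G^s$.*

**Theorem B.** *Suppose that $a\in C^\infty([0,T]\times\mathbb R^d)$, and that on each compact set there are $n\ge1$ and $C$ with*
$$
|\partial_t^{n+1}a|\le C\sum_{j=0}^n|\partial_t^ja|. \tag{1.2}
$$
*Then (1.1) is well posed in $C^\infty$.*

By compactness, (1.2) holds if at every point some $\partial_t^ja$ is nonzero. It also holds if $a$ is real analytic near $[0,T]\times\mathbb R^d$. Indeed, the ring of analytic germs at a point is Noetherian, so $\partial_t^{n+1}a=\sum_{j\le n}h_j\partial_t^ja$ near that point, for some $n$ and analytic $h_j$. Differentiating gives such a relation for every larger $n$, and compactness finishes the argument.

### 1.3 What is new

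Theorem A improves the well-posedness theorem of [CN2] in four ways.

* The coefficient $a(t,x)\ge0$ need not have any special structure.
* The dimension is arbitrary.
* The endpoint $s=1+k/2$ is included, on the whole interval $[0,T]$.
* The coefficients need only have the same Gevrey order as the data.

We do not treat $k\le1$, where the range $s<1+k/2$ is covered by [N2]. Theorem B extends the results of [N1] and [CNOP] to all dimensions, and it removes the discriminant hypothesis of [CNOP].

The counterexample in [CJS] shows that Theorem A fails for every $s>1+k/2$. So the range of $s$ is exact.

For $d\ge2$, one cannot replace $aQ$ by an arbitrary nonnegative matrix. By [N4], the Cauchy problem for $-D_0^2+2x_1D_0D_2+D_1^2+x_1^3D_2^2$ is not locally solvable at the origin in $G^s$ for $s>5$. In the variables $t=x_0$, $y_1=x_1$, $y_2=x_2+x_0x_1$, this operator is
$$
\partial_t^2-(\partial_{y_1}+t\partial_{y_2})^2-y_1^2(1+y_1)\partial_{y_2}^2 .
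$$

### 1.4 Method

The papers [CJS] and [CN2] weight the energy by $e^{-\Lambda}$, where $\Lambda$ is essentially $\int_0^t|\partial_ta|/(a+\varepsilon)$ at fixed $x$. As explained in [CN2], for general $a$ this weight is too irregular in $x$.

We take instead the supremum of the same integral over all causal curves ending at $(t,x)$. By the standard dynamic programming principle, this weight satisfies a Hamilton–Jacobi inequality. That inequality absorbs the energy flux, so no pseudodifferential calculus is needed.

The difficulty is to bound the supremum, because causal curves are only Lipschitz. Sections 3 and 4 do this by counting the complex roots of Taylor polynomials along the curve. The rest uses the approximate energies of [CJS], Oleinik's inequality [O], and the classical device of estimating all $x$-derivatives together (compare [D]).

## 2. Reductions and standard facts

It suffices to prove properties 1 and 3 when the coefficients have compact support and the data are real and supported in a compact set $K$. We justify this first.

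Multiply $a,Q,B,c$ by a compactly supported $\psi(x)\in\mathcal F$, with $0\le\psi\le1$ and $\psi=1$ near $K_T$. This preserves all hypotheses. A solution of the modified problem with property 3 solves the original problem. General data are then handled by a locally finite partition of unity in $\mathcal F$.

For uniqueness, fix $t_0\in(0,T]$. The formal adjoint $P^*$ is obtained by replacing $(B,c)$ with $(-B,c-\operatorname{div}B)$. It satisfies the same hypotheses on $[0,t_0]$ with time reversed. So for each compactly supported $\varphi\in\mathcal F$ there is a compactly supported $z$ with $P^*z=0$, $z(t_0)=0$ and $\partial_tz(t_0)=\varphi$. If $u\in C^2$ solves (1.1) with zero data, then
$$
0=\int_0^{t_0}\!\!\int(z\,Pu-u\,P^*z)\,dx\,dt=-\int u(t_0,x)\varphi(x)\,dx .
$$
Hence $u(t_0)=0$.

**From now on the coefficients have compact support.** Put $A=aQ$. We use four standard facts.

**Glaeser's inequality.** If $\varphi\ge0$ on $\mathbb R^d$, then $|\nabla\varphi|^2\le2\|\nabla^2\varphi\|_\infty\,\varphi$. Hence there is $L\ge1$ such that
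$$
\big|\sqrt{a(t,x)+\varepsilon}-\sqrt{a(t,y)+\varepsilon}\big|\le L|x-y|\qquad\text{for all }\varepsilon\ge0. \tag{2.1}
$$

**Oleinik's inequality** [O]. For every real symmetric matrix $Y$,
$$
\big(\operatorname{tr}(\partial_{x_l}A\,Y)\big)^2\le C\operatorname{tr}(YAY). \tag{2.2}
$$
To see this, diagonalize $A$ at the given point. Glaeser's inequality for the functions $A\xi\cdot\xi$, with polarization, gives $|\partial_{x_l}A_{ij}|\le C(\sqrt{A_{ii}}+\sqrt{A_{jj}})$ there. Also $\operatorname{tr}(YAY)=\sum_{i,j}A_{ii}Y_{ij}^2$.

**Markov's inequality.** Write $\|\cdot\|_J$ for the supremum norm on a compact interval $J$. A polynomial $p$ of degree at most $n$ satisfies $|J|\,\|p'\|_J\le2n^2\|p\|_J$.

**Strictly hyperbolic equations.** Put $P_\nu=P-\nu\Delta$ and $H^\infty=\bigcap_mH^m$. Let $\nu>0$, $u_0,u_1\in H^\infty$ and $f\in C([0,T];H^\infty)$. Then the Cauchy problem for $P_\nu$ has a unique solution in $C^2([0,T];H^\infty)$. The propagation speed is at most $\sqrt{v^2+\nu}$.

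## 3. A weak-type inequality along causal curves

Let $\varepsilon\ge0$. A Lipschitz curve $\gamma$ in $\mathbb R^d$ is *$\varepsilon$-causal* if
$$
|\dot\gamma(t)|\le\sqrt{a(t,\gamma(t))+\varepsilon}\quad\text{for almost every }t.
$$
Given such a curve on $[0,T]$, define for each $t$ the function
$$
\phi_t(r)=a(r,\gamma(t))+\varepsilon,\qquad r\in[0,T].
$$
Causality makes these functions close in *relative* terms, however small they are.

**Lemma 3.1.** *Let $J\subset[0,T]$ be a compact interval with $L|J|\le1/2$, and let $t,t'\in J$. Then $\|\phi_t-\phi_{t'}\|_J\le6L|J|\,\|\phi_t\|_J$.*

*Proof.* Put $M=\|\phi_t\|_J$ and $D=\max_{r\in J}|\gamma(r)-\gamma(t)|$. By causality and (2.1), $D\le|J|(\sqrt M+LD)$. So $D\le2|J|\sqrt M$. By (2.1) again,
$$
|\sqrt{\phi_t}-\sqrt{\phi_{t'}}|\le2L|J|\sqrt M\le\sqrt M\quad\text{on }J.
$$
Hence $\sqrt{\phi_t}+\sqrt{\phi_{t'}}\le3\sqrt M$ on $J$. Multiply the two bounds. ∎

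Fix $n\ge1$. The next two lemmas concern polynomials of degree at most $n$. Roots are complex and are counted with multiplicity.

**Lemma 3.2.** *There is $\eta_0=\eta_0(n)\in(0,1]$ with the following property. Let $J$ be a compact interval of positive length, $t\in J$, and $8^{-n}|J|\le r\le|J|$. Suppose $p\ne0$ and $\|p-q\|_J\le\eta_0\|p\|_J$. Then $q$ has at least as many roots in $\{|z-t|<r/2\}$ as $p$ has in $\{|z-t|\le r/4\}$.*

*Proof.* Divide $\{r/4<|z-t|<r/2\}$ into $n+1$ open annuli of equal width. One of them contains no root of $p$. Let $\Sigma$ be its middle circle.

For $z\in\Sigma$ and a root $\zeta$ of $p$, we have $|z-\zeta|\ge r/(8(n+1))$. So for $y\in J$,
$$
|y-\zeta|\le2|J|+|z-\zeta|\le C_n|z-\zeta|.
$$
Multiplying over the roots gives $\|p\|_J\le C_n^n|p(z)|$.

By scaling and equivalence of norms, $|p-q|\le C_n'\|p-q\|_J$ on $\Sigma$. For small $\eta_0$ we therefore have $|p-q|<|p|$ on $\Sigma$. Apply Rouché's theorem. ∎

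For a finite set $S\subset\mathbb R$ and $t\in S$, put $r_S(t)=\operatorname{dist}(t,S\setminus\{t\})$. This equals $+\infty$ if $S=\{t\}$.

**Lemma 3.3.** *Let $S\subset\mathbb R$ be finite, and let $p_t$, $t\in S$, be nonzero polynomials of degree at most $n$. Assume:*

*(a) $\|p_t-p_{t'}\|_J\le\eta_0\|p_t\|_J$ for every interval $J$ with distinct endpoints in $S$ and all $t,t'\in S\cap J$;*

*(b) each $p_t$ has a root in $\{|z-t|\le r_S(t)/4\}$.*

*Then $\#S\le n$.*

*Proof.* The hypotheses pass to subsets, so it suffices to rule out $\#S=n+1$.

Call a nonempty $S'\subset S$ *admissible* if there are positive integers $m(t)$, $t\in S'$, with sum $n+1$, such that each $p_t$ has at least $m(t)$ roots in $\{|z-t|\le r_{S'}(t)/4\}$. By (b), $S$ is admissible. A singleton is not admissible, since $p_t$ has at most $n$ roots. We obtain a contradiction by showing that every admissible $S'$ with $\#S'\ge2$ has a smaller admissible subset.

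Let $t_*$ minimize $r_{S'}$, and put $h=r_{S'}(t_*)$. At most $n-1$ of the distances $|t-t_*|$, $t\in S'$, exceed $h$. So for some $0\le i\le n-1$ and $R=8^ih$, none of these distances lies in $(R,8R]$.

Let $\mathcal C=\{t\in S':|t-t_*|\le R\}$, and let $J$ be its convex hull. Then $\#\mathcal C\ge2$ and $|J|\le2R\le8^nh$. For $t\in\mathcal C$ we have
$$
8^{-n}|J|\le h\le r_{S'}(t)\le\min(R,|J|).
$$
By (a) and Lemma 3.2, the single polynomial $p_{t_*}$ has at least $m(t)$ roots in the disc $\{|z-t|<r_{S'}(t)/2\}$, for every $t\in\mathcal C$. These discs are pairwise disjoint and lie in $\{|z-t_*|\le2R\}$.

Put $S''=(S'\setminus\mathcal C)\cup\{t_*\}$. Give $t_*$ the multiplicity $\sum_{t\in\mathcal C}m(t)$, and keep the other multiplicities. We have $r_{S''}(t_*)>8R$, and $r_{S''}\ge r_{S'}$ at the other points. So $S''$ is admissible, and it is smaller than $S'$. ∎

Now let $\varepsilon>0$, and let $\gamma$ be $\varepsilon$-causal on $[0,T]$. Assume that $a(\cdot,x)\in C^n$ for every $x$. Let $p_t$ be the Taylor polynomial of order $n$ of $\phi_t$ at the point $t$. Put
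$$
g(t)=\frac{|(\partial_ta)(t,\gamma(t))|}{a(t,\gamma(t))+\varepsilon}=\frac{|p_t'(t)|}{p_t(t)},\qquad \eta=\frac{\eta_0}7,\qquad \ell_0=\frac{\eta}{6L}.
$$
Call $t$ *$\ell$-regular* if
$$
\|\phi_t-p_t\|_J\le\eta\|p_t\|_J
$$
for every compact interval $J\subset[0,T]$ with $t\in J$ and $0<|J|\le\ell$. Below, $|\cdot|$ denotes outer Lebesgue measure.

**Proposition 3.4.** *For $0<\ell\le\ell_0$ and $\lambda>0$,*
$$
\big|\{t\in[0,T]:\ t\text{ is $\ell$-regular and }g(t)\ge\lambda\}\big|\le\Big(1+\frac T\ell\Big)\frac{8n^2}{\lambda}.
$$

*Proof.* Let $I\subset[0,T]$ be an interval of length at most $\ell$. Let $\Omega$ be the part of the set in question that lies in $I$. It suffices to show $|\Omega|\le8n^2/\lambda$.

Let $J\subset I$ be a compact interval of positive length, and let $t,t'\in\Omega\cap J$. Regularity and Lemma 3.1 give
$$
\|p_t-p_{t'}\|_J\le\eta\|p_t\|_J+\eta(1+\eta)\|p_t\|_J+\eta\big(\|p_t\|_J+\|p_t-p_{t'}\|_J\big).
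$$
Since $\eta\le1/2$, it follows that $\|p_t-p_{t'}\|_J\le7\eta\|p_t\|_J=\eta_0\|p_t\|_J$.

Next, $p_t'(t)/p_t(t)=\sum_\zeta(t-\zeta)^{-1}$, where $\zeta$ runs over the roots of $p_t$. So for $t\in\Omega$, the polynomial $p_t$ has a root within distance $n/\lambda$ of $t$.

By Lemma 3.3, a subset of $\Omega$ with mutual distances at least $4n/\lambda$ has at most $n$ points. Taking a maximal such subset, we cover $\Omega$ by at most $n$ intervals of length $8n/\lambda$. ∎

## 4. The integral of $|\partial_ta|/(a+\varepsilon)$ along causal curves

For $0<\varepsilon\le1$, define
$$
V(\varepsilon)=\sup_{\gamma\ \varepsilon\text{-causal}}\ \int_0^T\frac{|(\partial_ta)(t,\gamma(t))|}{a(t,\gamma(t))+\varepsilon}\,dt .
$$

**Theorem 4.1.** *Let $k=n+\alpha$ be as in Theorem A.*

*(i) If $a(\cdot,x)$ is bounded in $C^{n,\alpha}$, then $V(\varepsilon)\le C\varepsilon^{-1/k}$.*

*(ii) If $x\mapsto a(\cdot,x)\in C^{n,\alpha}$ is continuous, then $V(\varepsilon)=o(\varepsilon^{-1/k})$ as $\varepsilon\to0$.*

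*(iii) Under the hypothesis of Theorem B, $V(\varepsilon)\le C(1+\log(1/\varepsilon))$.*

For constant curves, (i) follows from [CJS, Lemma 1], and the weak-type bound (4.2) below follows from work of Ghisi and Gobbino [GG].

*Proof of (i).* Suppose $g(t)\ge\lambda$. Then $|p_t'(t)|\ge\lambda\varepsilon$. By Markov's inequality, $\|p_t\|_J\ge\lambda\varepsilon|J|/(2n^2)$ whenever $t\in J$. So $t$ is $\ell$-regular as soon as there is a number $\theta$ with
$$
\|\phi_t-p_t\|_J\le\theta|J|^k\quad(t\in J,\ |J|\le\ell),\qquad\text{and}\qquad 2n^2\theta\ell^{k-1}\le\eta\lambda\varepsilon. \tag{4.1}
$$

By Taylor's formula, the first condition holds with $\theta=\Gamma:=1+\sup_x\|a(\cdot,x)\|_{C^{n,\alpha}}$. Choose
$$
\ell=\min\Big(\ell_0,\ \Big(\frac{\eta\lambda\varepsilon}{2n^2\Gamma}\Big)^{1/(k-1)}\Big).
$$
Then every point of $\{g\ge\lambda\}$ is $\ell$-regular. If this set is nonempty, then $\lambda\varepsilon\le\|\partial_ta\|_\infty$, and so $1+T/\ell\le C(\lambda\varepsilon)^{-1/(k-1)}$.

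Put $G=\varepsilon^{1/k}g$. Proposition 3.4 with $\lambda=y\varepsilon^{-1/k}$ gives
$$
|\{G\ge y\}|\le Cy^{-k/(k-1)}\qquad(y>0), \tag{4.2}
$$
with $C$ independent of $\varepsilon$ and $\gamma$. Since $k/(k-1)>1$, the functions $G$ are bounded in $L^1(0,T)$. This proves (i). It also shows that they are uniformly integrable.

*Proof of (ii).* Let $\varepsilon_i\to0$, let $\gamma_i$ be $\varepsilon_i$-causal, and let $G_i$ be the corresponding functions. By uniform integrability, it suffices to show that a subsequence of $G_i$ tends to $0$ in measure.

If the graph of $\gamma_i$ misses the support of $a$, then $G_i=0$. The other curves are uniformly bounded and uniformly Lipschitz. So we may assume that $\gamma_i\to\gamma$ uniformly. Passing to the limit in
$$
|\gamma_i(t')-\gamma_i(t)|\le\int_t^{t'}\sqrt{a(r,\gamma_i(r))+\varepsilon_i}\,dr
$$
shows that $\gamma$ is $0$-causal. Let $Z=\{t:a(t,\gamma(t))=0\}$. Outside $Z$, $G_i\to0$ pointwise.

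*Step 1. If $t\in Z\cap(0,T)$ is a density point of $Z$, then*
$$
a(r,\gamma(t))=o(|r-t|^k)\qquad(r\to t). \tag{4.3}
$$
Put $\phi=a(\cdot,\gamma(t))$, $J=[t-h,t+h]$ and $M=\|\phi\|_J$, with $h$ small. Lemma 3.1 with $\varepsilon=0$ gives $\phi\le12LhM$ on $Z\cap J$. Taylor's formula and Markov's inequality give $h\|\phi'\|_J\le C(M+\Gamma h^k)$. Every point of $J$ is within $o(h)$ of $Z\cap J$. Hence
$$
M\le12LhM+o(1)(M+\Gamma h^k).
$$
This gives $M=o(h^k)$, which is (4.3). In particular, the Taylor polynomial of order $n$ of $\phi$ at $t$ is zero.

*Step 2.* Fix $y>0$ and $N\ge1$. Put $\ell_i=N\varepsilon_i^{1/k}$ and $\lambda_i=y\varepsilon_i^{-1/k}$. Define the measurable functions
$$
\theta_i(t)=\sup_{0<|r-t|<2\ell_i}\frac{a(r,\gamma(t))}{|r-t|^k}+\|a(\cdot,\gamma_i(t))-a(\cdot,\gamma(t))\|_{C^{n,\alpha}}.
$$
Let $t$ be as in Step 1; almost every point of $Z$ is of this kind. Then $\theta_i(t)\to0$, by (4.3) and the continuity hypothesis.

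Write $a(\cdot,\gamma_i(t))$ as $\phi$ plus a difference, and apply Taylor's formula to the difference. This shows that the first condition in (4.1) holds for $\gamma_i$, with $\ell=\ell_i$ and $\theta=\theta_i(t)$. With $\lambda=\lambda_i$, the second condition reads
$$
\theta_i(t)\le\frac{\eta\,yN^{1-k}}{2n^2}.
$$
The subset of $Z$ where this fails has measure tending to $0$. So Proposition 3.4 gives
$$
\limsup_{i\to\infty}|\{t\in Z:G_i(t)\ge y\}|\le\lim_{i\to\infty}\Big(1+\frac T{\ell_i}\Big)\frac{8n^2}{\lambda_i}=\frac{8n^2T}{Ny}.
$$
Letting $N\to\infty$ proves (ii).

*Proof of (iii).* Since $a$ has compact support, (1.2) holds everywhere with one $n$ and one $C$. For fixed $t$, the vector $Y=(\phi_t,\phi_t',\dots,\phi_t^{(n)})$ therefore satisfies $|Y'|\le C|Y|$. By Gronwall's lemma, $|\phi_t^{(n+1)}|\le C|Y(t)|$ on $[0,T]$.

Let $t\in J$ and $|J|\le1$. The entries of $Y(t)$ are the derivatives of $p_t$ at $t$. So Taylor's formula and Markov's inequality give
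$$
\|\phi_t-p_t\|_J\le C|J|^{n+1}|Y(t)|\le C'|J|\,\|p_t\|_J .
$$
Thus every $t$ is $\ell$-regular, for some $\ell>0$ independent of $\varepsilon$ and $\gamma$. Proposition 3.4 gives $|\{g\ge\lambda\}|\le C/\lambda$. Since $g\le C/\varepsilon$, integration in $\lambda$ proves (iii). ∎

## 5. The energy inequality

Fix the following parameters:

* a sequence $1\ge\varepsilon_0\ge\varepsilon_1\ge\cdots$ with limit $\varepsilon_\infty>0$;
* a number $\nu\in[0,\varepsilon_\infty]$;
* a Lipschitz function $\chi(t,x)$ with $0\le\chi\le1$ and $\partial_t\chi+\sqrt{a+\nu}\,|\nabla\chi|\le0$ almost everywhere.

We take $\chi=1$, except in the last step of Section 7.

Since $\partial_ta$ is uniformly continuous, there is a bounded Lipschitz function $\tilde a$ with $|\partial_ta|\le\tilde a\le|\partial_ta|+\varepsilon_\infty$. Put $g_j=\tilde a/(a+\varepsilon_j)$, which is bounded and Lipschitz. Define
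$$
\Lambda_j(t,x)=\sup\Big\{\int_0^tg_j(r,\gamma(r))\,dr:\ \gamma\text{ is $\nu$-causal on }[0,t],\ \gamma(t)=x\Big\},
$$
$$
w_j=\chi e^{-\Lambda_j},\qquad \delta_j=\Big(\frac{\varepsilon_j}{\varepsilon_{j+1}}-1\Big)\big(V(\varepsilon_j)+T\big).
$$

**Lemma 5.1.** *The functions $w_j$ are Lipschitz and satisfy*
$$
\chi e^{-V(\varepsilon_j)-T}\le w_j\le\chi,\qquad w_{j+1}\le w_j\le e^{\delta_j}w_{j+1}, \tag{5.1}
$$
$$
\partial_tw_j+\sqrt{a+\nu}\,|\nabla w_j|\le-g_jw_j\quad\text{almost everywhere}. \tag{5.2}
$$

*Proof.* A $\nu$-causal curve, extended by a constant, is $\varepsilon_j$-causal on $[0,T]$. Hence $0\le\Lambda_j\le V(\varepsilon_j)+T$. Also $g_j\le g_{j+1}\le(\varepsilon_j/\varepsilon_{j+1})g_j$, so $0\le\Lambda_{j+1}-\Lambda_j\le\delta_j$. This proves (5.1).

The $\nu$-causal curves are exactly the solutions of
$$
\dot\gamma(r)=\sqrt{a(r,\gamma(r))+\nu}\ \xi(r),
$$
with $\xi$ measurable and $|\xi|\le1$. By (2.1) and Gronwall's lemma, two solutions with the same $\xi$ and endpoints $x,y$ stay within $e^{LT}|x-y|$ of each other. So $\Lambda_j$ is Lipschitz in $x$, uniformly in $t$.

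For $t<t'$, extending and restricting curves gives
$$
\Lambda_j(t,x)\le\Lambda_j(t',x)\le\sup_{|y-x|\le C(t'-t)}\Lambda_j(t,y)+\|g_j\|_\infty(t'-t).
$$
So $\Lambda_j$ is Lipschitz in $(t,x)$.

Let $(t,x)$ be an interior point where $\Lambda_j$ is differentiable. Let $\gamma$ start at $(t,x)$ and solve the equation above with a constant unit vector $\xi$. Concatenating curves gives
$$
\Lambda_j(t+h,\gamma(t+h))\ge\Lambda_j(t,x)+\int_t^{t+h}g_j(r,\gamma(r))\,dr .
$$
Hence $\partial_t\Lambda_j+\sqrt{a+\nu}\,\xi\cdot\nabla\Lambda_j\ge g_j$. Minimizing over $\xi$ gives $\partial_t\Lambda_j-\sqrt{a+\nu}\,|\nabla\Lambda_j|\ge g_j$. With the inequality for $\chi$, this proves (5.2). ∎

Let $u\in C^2([0,T];H^\infty)$ be real. Put $f=P_\nu u$ and $u_\beta=\partial_x^\beta u$. At time $t$, write $\|\varphi\|_j^2=\int w_j(t,x)|\varphi|^2dx$. For $|\beta|=j$, define
$$
e_\beta=(\partial_tu_\beta)^2+A\nabla u_\beta\cdot\nabla u_\beta+\varepsilon_j|\nabla u_\beta|^2+(j+1)^2u_\beta^2 .
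$$
Finally, put
$$
E_j=\max_{|\beta|=j}\Big(\int w_je_\beta\,dx\Big)^{1/2},\qquad
\Phi_j=\max_{|\beta|=j}\|\partial_x^\beta f\|_j,\qquad
\kappa_j=\big(d(\varepsilon_j-\nu)e^{\delta_j}\big)^{1/2}.
$$

**Proposition 5.2.** *There are constants $C_{ji}$, independent of $u$, $(\varepsilon_j)$, $\nu$ and $\chi$, such that*
$$
E_j(t)\le E_j(0)+\int_0^t\Big(\sum_{i=0}^jC_{ji}E_i+\kappa_jE_{j+1}+\Phi_j\Big)\,dr. \tag{5.3}
$$
*If the coefficients are in $C([0,T];G^s)$, then for some $C_1\ge1$ one can take*
$$
C_{ji}=C_1^{\,j-i+1}(j+1)\,(j!/i!)^s. \tag{5.4}
$$

*Proof. Step 1: the energy identity.* Let $|\beta|=j$. Put $A_\nu=A+\nu I$ and $F_\beta=\partial_t^2u_\beta-\operatorname{div}(A_\nu\nabla u_\beta)$. Then
$$
\begin{aligned}
\partial_te_\beta={}&\operatorname{div}(2\,\partial_tu_\beta\,A_\nu\nabla u_\beta)+\partial_tA\,\nabla u_\beta\cdot\nabla u_\beta+2(\varepsilon_j-\nu)\nabla u_\beta\cdot\nabla\partial_tu_\beta\\
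&+2(j+1)^2u_\beta\,\partial_tu_\beta+2F_\beta\,\partial_tu_\beta .
\end{aligned}
$$
Since $A_\nu\le(a+\nu)I$ and $\nu\le\varepsilon_j$, the Cauchy–Schwarz inequality gives
$$
|2\,\partial_tu_\beta\,A_\nu\nabla u_\beta\cdot\nabla w_j|\le\sqrt{a+\nu}\,|\nabla w_j|\,e_\beta .
$$
Since $(a+\varepsilon_j)Q\le A+\varepsilon_jI$, hypothesis (H3) gives
$$
\partial_tA\,\nabla u_\beta\cdot\nabla u_\beta\le(g_j+C)e_\beta .
$$
By (5.1), $\|\nabla\partial_tu_\beta\|_j^2\le de^{\delta_j}E_{j+1}^2$.

Multiply the identity by $w_j$ and integrate by parts. By (5.2), the term $\int\partial_tw_j\,e_\beta$ absorbs both the flux term and $\int g_jw_je_\beta$. So $I_\beta=\int w_je_\beta\,dx$ satisfies, for almost every $t$,
$$
I_\beta'\le2I_\beta^{1/2}\big(C(j+1)E_j+\kappa_jE_{j+1}+\|F_\beta\|_j\big). \tag{5.5}
$$

*Step 2: the commutators.* Write $\operatorname{div}(A\nabla u)=\operatorname{tr}(A\nabla^2u)+(\operatorname{div}A)\cdot\nabla u$, and apply Leibniz's rule. Then $F_\beta-\partial^\beta f$ is a sum of terms of the following kind. In each, $m$ derivatives fall on the coefficient of a term of order $q\in\{0,1,2\}$, and $u$ carries $i=j-m+q$ derivatives.

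Only two types have $m<q$.

* The term $-B\cdot\nabla u_\beta$ has norm at most $CE_j$, by (H3).
* The terms $\sum_{|\mu|=1,\ \mu\le\beta}\binom\beta\mu\operatorname{tr}(\partial^\mu A\,\nabla^2u_{\beta-\mu})$ have norm at most $CjE_j$. This follows from (2.2), because for $Y=\nabla^2u_{\beta-\mu}$,
$$
\operatorname{tr}(YAY)=\sum_lA\nabla\partial_{x_l}u_{\beta-\mu}\cdot\nabla\partial_{x_l}u_{\beta-\mu}.
$$

In all other terms $m\ge q$, so $i\le j$ and $w_j\le w_i$. A derivative of $u$ of order $i$ then has $\|\cdot\|_j$-norm at most $E_i/(i+1)$.

Let $M_m$ bound the $x$-derivatives of order $m$ of $A$, $\operatorname{div}A$, $B$ and $c$. Since $\sum_{|\mu|=m}\binom\beta\mu=\binom jm$, the terms with given $(m,q)$ have total norm at most
$$
C\binom jm\frac{M_m}{i+1}\,E_i. \tag{5.6}
$$
Insert these bounds in (5.5), integrate in time, and take the maximum over $\beta$. This proves (5.3).

*Step 3: the Gevrey constants.* Suppose $M_m\le C^{m+1}m!^s$. Put $\Pi=i!/(j-m)!$, so that $\Pi\le(i+1)^2$. We have
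$$
\binom jm=\binom j{m-q}\frac{(m-q)!}{m!}\,\Pi\ge\frac{\Pi}{(m+1)^2}.
$$
Therefore
$$
\binom jm\,m!^s\Big(\frac{i!}{j!}\Big)^s=\binom jm^{1-s}\Pi^s\le(m+1)^{2s-2}(i+1)^2 .
$$
Since $m\le j-i+2$ and $i\le j$, the bound (5.6) gives (5.4). ∎

## 6. Proof of Theorem A

In both cases of the theorem, Theorem 4.1 gives
$$
V(\varepsilon)=o\big(\varepsilon^{-1/(2s-2)}\big)\qquad(\varepsilon\to0). \tag{6.1}
$$

**Choice of constants.** Take $\chi=1$. The data are Gevrey and supported in the compact set $K$. Also $w_j\le1$ and $\varepsilon_j\le1$. So there are $D>0$ and $0<\rho\le1/(2C_1)$ such that
$$
E_j(0)+\sup_t\Phi_j(t)\le D\rho^{-j}j!^s\qquad(j\ge0)
$$
for every choice of the parameters of Section 5. Put
$$
\omega=4C_1+2,\qquad \sigma=\frac{\rho e^{-\omega T}}{2\sqrt d},\qquad \bar\varepsilon_j=\sigma^2(j+1)^{2-2s}.
$$
By (6.1), $V(\bar\varepsilon_j)=o(j)$. Since $\bar\varepsilon_j/\bar\varepsilon_{j+1}-1=O(1/j)$, it follows that
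$$
\bar\delta_j:=\Big(\frac{\bar\varepsilon_j}{\bar\varepsilon_{j+1}}-1\Big)\big(V(\bar\varepsilon_j)+T\big)\longrightarrow0 .
$$
Hence there is $C_2\ge0$ such that
$$
\tfrac12e^{\bar\delta_j/2}(j+1)\le j+1+C_2\qquad(j\ge0). \tag{6.2}
$$

**Uniform estimates.** For an integer $N\ge1$, take $\nu=\bar\varepsilon_N$ and $\varepsilon_j=\max(\bar\varepsilon_j,\nu)$. Let $u^N$ solve $P_\nu u^N=f$ with data $u_0,u_1$, and let $E_j$ be its energies.

We have $\kappa_N=0$. So the inequalities (5.3) for $j\le N$ involve only $E_0,\dots,E_N$. For $j<N$ we have $\delta_j=\bar\delta_j$, and (6.2) gives
$$
\kappa_j(j+1)^s\le\sqrt d\,\sigma e^{\bar\delta_j/2}(j+1)\le\rho e^{-\omega T}(j+1+C_2). \tag{6.3}
$$

Define
$$
W_j(t)=j!^s\rho^{-j}e^{(\omega(j+1)+2C_2)t},\qquad
\Theta=\max_{j\le N}\ \max_{0\le t\le T}\frac{E_j(t)}{W_j(t)}<\infty .
$$
By (5.4) and $C_1\rho\le1/2$,
$$
\sum_{i\le j}C_{ji}W_i\le2C_1(j+1)W_j .
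$$
By (6.3), $\kappa_jW_{j+1}\le(j+1+C_2)W_j$ for $j\le N$. The sum of these two upper bounds equals $\frac12W_j'$. So (5.3) gives
$$
E_j(t)\le(1+T)D\rho^{-j}j!^s+\tfrac12\Theta W_j(t)\qquad(j\le N).
$$
It follows that $\Theta\le2(1+T)D$.

Now remove the weights, using (5.1) and $V(\bar\varepsilon_j)\le C(j+1)$. We obtain
$$
\|\partial^\beta u^N(t)\|_{L^2}+\|\partial^\beta\partial_tu^N(t)\|_{L^2}\le D\,C_3^{|\beta|+1}|\beta|!^s\qquad(|\beta|\le N,\ 0\le t\le T). \tag{6.4}
$$
Here $C_3$ is independent of $N$ and $D$.

**Passage to the limit.** The supports of the $u^N$ lie in a fixed compact set. By (6.4) and the equation, for each $m$ the functions $u^N$ with $N\ge m+2$ are bounded in $C^2([0,T];H^m)$.

By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C^1([0,T];H^m)$ for every $m$. By the equation, it also converges in $C^2([0,T];H^m)$. Since $\nu\to0$, the limit $u$ solves (1.1), and $u(t)$ is supported in $K_t$.

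The limit satisfies (6.4) for all $\beta$. Sobolev's inequality and the equation then give $u\in C^2([0,T];G^s)$. By Section 2, this proves Theorem A. ∎

## 7. Proof of Theorem B

Subtracting $u_0+tu_1$, we may assume that the Cauchy data vanish. The new right-hand side $f\in C([0,T];H^\infty)$ is still supported in $K$.

We use Section 5 with a constant sequence $\varepsilon_j=\varepsilon$. Then $\delta_j=0$, and all the weights coincide. Put $\mathcal E_m=E_0+\dots+E_m$. By Theorem 4.1(iii), there is an integer $q\ge0$ with
$$
e^{(V(\varepsilon)+T)/2}\le C\varepsilon^{-q}\qquad(0<\varepsilon\le1). \tag{7.1}
$$

**A parametrix.** Take $\chi=1$ and $\nu=\varepsilon$, so that $\kappa_j=0$. For $F\in C([0,T];H^\infty)$, let $S_\varepsilon F$ solve $P_\varepsilon z=F$ with zero Cauchy data. By (5.3) and Gronwall's lemma,
$$
\mathcal E_m(S_\varepsilon F)(t)\le C_m\int_0^t\sum_{|\beta|\le m}\|\partial^\beta F\|_0\,dr. \tag{7.2}
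$$
Here $\|\cdot\|_0$ is the weighted norm, and $C_m$ is independent of $\varepsilon$. By the definition of the energy,
$$
\|\varepsilon\Delta\partial^\beta z\|_0\le d\sqrt\varepsilon\,E_{|\beta|+1}(z). \tag{7.3}
$$

Let $F=\sum_\lambda F_\lambda$, with $\lambda=1,2,4,\dots$, be a Littlewood–Paley decomposition in $x$. For each $\lambda$ take $\varepsilon=\lambda^{-4}$, and define
$$
z_{\lambda,0}=S_\varepsilon F_\lambda,\qquad z_{\lambda,i+1}=-S_\varepsilon(\varepsilon\Delta z_{\lambda,i}).
$$
Since $P=P_\varepsilon+\varepsilon\Delta$, for every $N$ we have
$$
P\sum_{i=0}^Nz_{\lambda,i}=F_\lambda+\lambda^{-4}\Delta z_{\lambda,N}. \tag{7.4}
$$
Induction on $i$, using (7.2) and (7.3), gives
$$
\mathcal E_m(z_{\lambda,i})(t)\le C(m,i)\,\varepsilon^{i/2}\int_0^t\|F_\lambda\|_{H^{m+i}}\,dr .
$$
We remove the weight only now, so the loss (7.1) occurs once. This gives
$$
\|z_{\lambda,i}(t)\|_{H^m}+\|\partial_tz_{\lambda,i}(t)\|_{H^m}\le C'(m,i)\,\lambda^{m-i+4q}\int_0^t\|F_\lambda\|_{L^2}\,dr. \tag{7.5}
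$$

Choose nonnegative integers $N(\lambda)\to\infty$ so slowly that, for large $\lambda$, we have $C'(m,i)\le\lambda$ for all $m,i\le N(\lambda)$. Define the linear operators
$$
UF=\sum_\lambda\sum_{i\le N(\lambda)}z_{\lambda,i},\qquad RF=\sum_\lambda\lambda^{-4}\Delta z_{\lambda,N(\lambda)} .
$$
By (7.5), the series converge, and for every $m$,
$$
\|UF(t)\|_{H^m}+\|\partial_tUF(t)\|_{H^m}\le C_m\int_0^t\|F\|_{H^{m+4q+2}}\,dr,
$$
$$
\|RF(t)\|_{H^m}\le C_m\int_0^t\|F\|_{L^2}\,dr .
$$
By (7.4), $UF\in C^2([0,T];H^\infty)$ and $PU=I+R$.

**Existence.** On $C([0,T];H^m)$, the operator $R^l$ has norm at most $(C_mT)^l/l!$. Hence
$$
u=U\sum_{l\ge0}(-R)^lf
$$
belongs to $C^2([0,T];H^\infty)$ and solves $Pu=f$ with zero Cauchy data.

**Support.** Apply Proposition 5.2 to this $u$, with $\nu=0$, $\varepsilon_j=\varepsilon$, and
$$
\chi(t,x)=\min\big(1,(\operatorname{dist}(x,K)-vt)_+\big).
$$
Then $E_j(0)=0$, $\Phi_j=0$ and $\kappa_j=\sqrt{d\varepsilon}$. By Gronwall's lemma,
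$$
\sup_t\mathcal E_m\le C_m\sqrt\varepsilon\,\sup_t\mathcal E_{m+1}.
$$
Each $\mathcal E_m$ is bounded uniformly in $\varepsilon$, because $u\in C^1([0,T];H^\infty)$. Iterating gives $\sup_tE_0=O(\varepsilon^{m/2})$ for every $m$. By (5.1) and (7.1),
$$
\|\chi^{1/2}u(t)\|_{L^2}=O(\varepsilon^{m/2-q}).
$$
Take $m>2q$ and let $\varepsilon\to0$. Then $u(t)$ vanishes outside $K_t$. By Section 2, this proves Theorem B. ∎
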